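\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ssm{\smallsetminus}
\newcommand{\p}{\partial}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Bil{\operatorname{Bil}}
\newcommand\res{\operatorname{res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Level structures on Galois covers]{Level structures on Galois covers and the homology of their fixed loci}
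\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to Y$ be a Galois cover of projective manifolds whose ramification divisors are ample and whose group fixes a locus $F$ of positive dimension. Let $m$ be the greatest common divisor of the sizes of the orbits outside $F$. We show that a lattice built from the middle homology of $X$ and the vanishing homology of $F$ have naturally isometric nondegenerate quotients modulo $m$. For a cyclic cover, of any degree and over any base, we also determine the radical. This extends a theorem of Looijenga on cyclic covers of $\PP^n$ and answers the injectivity question that he left open for composite degrees.
\end{abstract}

\section*{Introduction}

Let $Z$ be the $d$-fold cyclic cover of $\PP^n$ branched along a smooth hypersurface $Z'$ of degree $d$. Looijenga \cite[Thm.~3.3]{looijenga} compares the $\mu_d$-co-invariants of the primitive homology of $Z$ with the primitive homology of $Z'$ modulo $d$. His comparison is complete for prime $d$; otherwise he leaves open whether one of the maps involved is injective. He also expects versions for intermediate covers, for other bases and for other Galois groups, and asks for a derivation by the methods of transformation groups. We provide such versions and such a derivation.

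The cyclic case is the easiest to state. Let $\pi:X\to Y$ be a $\mu_d$-cover of an arbitrary projective $n$-fold, totally ramified along a smooth ample divisor $B$. Write $H_P(X)$ for the kernel of $H_n(X)\to H_n(Y)$ modulo torsion, and $W(B)$ for the nondegenerate quotient of the vanishing homology of $B$ modulo $d$. Theorem \ref{thm:cyclic} gives a natural exact sequence
\[
0\to H^n(Y;\ZZ/d)\to H_P(X)_{\mu_d}\to W(B)\to 0,
\]
compatible with the intersection forms. No condition on $d$ or on torsion is needed. Looijenga's question has therefore a positive answer for every $d$ (Corollary \ref{cor:question}), and the two covers used by Kond\=o that he discusses are special cases.

Our main result, Theorem \ref{thm:main}, allows a noncommutative Galois group $G$. The branch locus is then singular, and the role of $B$ is taken by the fixed locus $F$ of $G$. The group acts on the normal space of $F$ as a complex reflection group, and we let $M$ be the Milnor lattice of a general invariant function on that space. The equivariant maps from $M$ to the $n$-cycles of $X$ define a lattice with a $\ZZ/m$-valued form, where $m$ is the greatest common divisor of the sizes of the orbits outside $F$. We prove that its nondegenerate quotient is that of the vanishing homology of $F$ modulo $m$. This applies to every Galois cover of projective manifolds with ample ramification divisors and $\dim F>0$, and every complex reflection group occurs. In contrast with what is suggested in \cite{looijenga}, the level $m$ need not divide the order of the abelianization: the symmetric group on $p$ letters, $p$ prime, gives level $p$.

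The proof rests on a Lefschetz theorem for $X\to Y$ (Lemma \ref{lemma:lefschetz}) and on a computation of equivariant chain maps modulo transfers (Proposition \ref{prop:localization}). We apply the latter three times: to $M$, to the mapping cone of $\pi$, and to the diagonal of $X\times X$.

Several special cases precede \cite{looijenga}. The cubic surface is studied in \cite{act}. For $n=2$, torsion points of the Jacobian of the branch curve were related to the Brauer group of the cover by van Geemen \cite{geemen} and Skorobogatov \cite{skorobogatov} for double covers, and by Ingalls, Obus, Ozman and Viray \cite{ioov} for covers of $\PP^2$ of prime degree. For the hypersurface $Z$, the module structure can also be approached through the homotopy type of $\PP^n\ssm Z'$; see Libgober \cite{libgober}. For groups of prime order, comparing the forms on a manifold and on its fixed set is a classical part of Smith theory \cite{alexander_hamrick,ahp}. We borrow from Brou\'e \cite{broue} the quotient by transfers. Proposition \ref{prop:localization} is a chain level relative of the equivariant Hopf theorem \cite[Ch.~II]{dieck}. Milnor fibers of invariants of reflection groups were studied by Orlik \cite{orlik}.

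\section{Lefschetz theory for Galois covers}\label{sect:lefschetz}

Homology is integral unless indicated otherwise. For a map $A\to A'$ we write $H_\bullet(A',A)$ for the homology of its mapping cone, and we call the map \emph{$j$-connected} if this vanishes in degrees $\le j$.

Let $V$ be a complex vector space of dimension $r\ge1$ and let $G\subset\GL(V)$ be a finite group generated by complex reflections, with $V^G=0$. A subgroup $K$ is \emph{parabolic} if it is the pointwise stabilizer of a subset of $V$. Intersections of parabolic subgroups are parabolic. By Steinberg's theorem \cite{steinberg} such a $K$ is generated by reflections, so that $V/K$ is smooth. We write $G_\Pi$ for the pointwise stabilizer of a reflecting hyperplane $\Pi$, and we put
\[
m:=\gcd\{[G:K] \;:\; K\subsetneq G \text{ parabolic}\}.
\]

Let $G$ act holomorphically on a compact complex manifold $X$ of pure dimension $n=k+r$, where $k\ge0$. We call $\pi:X\to Y:=X/G$ a \emph{cover of type $V$} if for every $x\in X$ the group $G_x$ is parabolic and $T_xX\cong\CC^k\oplus V$ as $G_x$-modules. Then $Y$ is smooth. For every subgroup $Q$, the fixed set $X^Q$ has pure dimension $k+\dim V^Q$ and depends only on $V^Q$. In particular $F:=X^G$ has pure dimension $k$, and the \emph{mirrors} $X_\Pi:=X^{G_\Pi}$ are smooth divisors. We call the cover \emph{ample} if every mirror is ample.

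The following lemma shows that the condition on the type is usually automatic.

\begin{lemma}\label{lemma:type}
Let a nontrivial finite group $G$ act faithfully on a connected projective manifold $X$ with smooth quotient. Suppose that every irreducible component of the ramification divisor is ample and that $X^G$ has a component $F_0$ of positive dimension. Then $X\to X/G$ is an ample cover of type $V$, where $V$ is the normal space of $F_0$ at a point.
\end{lemma}
\begin{proof}
By the Chevalley--Shephard--Todd theorem, every $G_x$ is generated by reflections of $T_xX$. A component of the ramification divisor is a connected component of the fixed set of its inertia group. It meets $F_0$ by ampleness, and hence contains $F_0$. So these components are indexed by the reflecting hyperplanes of $V$: we have one component $E_\Pi$, with inertia group $G_\Pi$, for each $\Pi$.

Given $x\in X$, let $V'$ be the intersection of the $\Pi$ with $x\in E_\Pi$ and let $K$ be the pointwise stabilizer of $V'$. Then $G_x\subset K$. Choose independent $\Pi_1,\dots,\Pi_j$ among these hyperplanes with intersection $V'$, and put $E_i:=E_{\Pi_1}\cap\dots\cap E_{\Pi_i}$. This set is open and closed in the fixed set of a subgroup, hence smooth. It is connected by induction on $i$, as it supports an ample divisor on a connected manifold of dimension $n-i+1\ge2$. The group $K$ fixes $E_j$ pointwise near $F_0$, and therefore everywhere. So $G_x=K$, and the $K$-module $T_yX$ is independent of $y\in E_j$.
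\end{proof}

We fix a $G$-invariant polynomial $q$ on $V$ with $q(0)=0$ which has an isolated critical point at $0$ and induces a submersion at the origin of $V/G$. By Bertini's theorem, a general linear combination of basic invariants will do. Let $\Sigma$ be its compact Milnor fiber \cite{milnor}, taken with respect to an invariant hermitian norm, and let
\[
M:=\tilde H_{r-1}(\Sigma)
\]
be its Milnor lattice. This is a $\ZZ G$-module.

\begin{lemma}\label{lemma:milnor}
{\rm(i)} For every subgroup $Q$, the reduced homology of $\Sigma^Q$ is concentrated in degree $\dim V^Q-1$. Moreover, $\Sigma$ is $G$-homotopy equivalent to a finite $G$-CW complex $\Sigma'$ whose stabilizers are proper parabolic subgroups and which satisfies $\dim(\Sigma')^Q<\dim V^Q$ for all $Q$.

{\rm(ii)} For $K$ parabolic, the reduced homology of $\Sigma/K$ is free and concentrated in degree $r-1$, and $M\to\tilde H_{r-1}(\Sigma/K)$ is onto. The space $\Sigma/G$ is acyclic.
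\end{lemma}
\begin{proof}
(i) A critical point of $q|V^Q$ is a critical point of $q$. So $\Sigma^Q$ is the Milnor fiber of an isolated singularity (or is empty, if $V^Q=0$), which gives the first assertion. Perturb the squared norm to an invariant strictly plurisubharmonic Morse function on $\Sigma$. By equivariant Morse theory \cite{wasserman}, $\Sigma$ is built up to $G$-homotopy from pieces $G\times_{G_v}D(N_v)$, where $D(N_v)$ is a disk in the negative space of the Hessian at a critical point $v$. Since $N_v$ contains no complex line, $\dim_\RR N_v^Q\le\dim_\CC(T_v\Sigma)^Q=\dim V^Q-1$ for $Q\subset G_v$. Now triangulate these disks equivariantly and make the attaching maps cellular.

(ii) Let $\varpi:V\to V/K$ be the projection and let $p$ be a prime. As $\varpi$ is a finite map of manifolds, $\varpi_*\FF_p[r]$ is perverse. The perverse sheaf $\FF_p[r]$ on $V/K$ is simple, so it is a subobject of $\varpi_*\FF_p[r]$. The shifted vanishing cycle functor of the function induced by $q$ is exact on perverse sheaves \cite[Cor.~10.3.13]{ks}. Neither $q$ nor this induced function has a critical point in a punctured neighborhood of the origin, so both objects have their vanishing cycles supported at the origin. Taking stalks, we find that $\tilde H^\bullet(\Sigma/K;\FF_p)$ is concentrated in degree $r-1$ and embeds in $\tilde H^{r-1}(\Sigma;\FF_p)$. For $K=G$ it is zero, because the induced function is a submersion. Since this holds for all $p$, the assertions follow.
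\end{proof}

\begin{lemma}\label{lemma:lefschetz}
If $\pi$ is an ample cover of type $V$, then $X^Q\to Y$ is $(k+\dim V^Q)$-connected for every subgroup $Q$. In particular, $\pi$ is $n$-connected.
\end{lemma}
\begin{proof}
Writing $V^Q$ as an intersection of independent reflecting hyperplanes exhibits $X^Q$ as an iterated smooth ample divisor in $X$. By the Lefschetz hyperplane theorem it therefore suffices to treat $\pi$ itself. We must show, for cohomology with coefficients in any field $\FF$, that $\pi^*$ is bijective in degrees $<n$ and injective in degree $n$. Call a map with this property \emph{good}. Consider
\[
Y\xleftarrow{\ p\ }\mathcal X:=(X\times\Sigma)/G\xrightarrow{\ p'\ }\Sigma/G .
\]
A point of $\Sigma$ gives a map $e:X\to\mathcal X$ with $pe=\pi$. We prove that $p$ and $e$ are good.

The fiber of $p$ over $\pi(x)$ is $\Sigma/G_x$. By Lemma \ref{lemma:milnor}, the cone of $\FF_Y\to Rp_*\FF$ is a single sheaf $\mathcal G$, placed in degree $r-1$, which vanishes on $F$. For a proper parabolic $K$, the set of points with stabilizer $K$ is the complement in $X^K$ of the mirrors $X_\Pi$ with $\Pi\not\supset V^K$. It is thus smooth and affine of dimension $>k$. So is its image in $Y$, and on that image $\mathcal G$ is a local system. Hence $\mathcal G$ has no compactly supported cohomology in degrees $\le k$ on any of these strata, and so $H^i(Y;\mathcal G)=0$ for $i\le k$. As $k+r=n$, this says that $p$ is good.

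For $e$ we use induction on $r$. If $r=1$, then $G$ acts simply transitively on $\Sigma$ and $e$ is a homeomorphism. Let $r\geq2$. For a nontrivial proper parabolic $K$, the map $X\to X/K$ is an ample cover of type $V/V^K$, so it is good by induction. In particular every reflection, and therefore all of $G$, acts trivially on $H^i(X;\FF)$ for $i<n$. Let $\varpi:\Sigma\to\Sigma/G$ be the projection. Pulling back to $X\times\Sigma$ gives a map of sheaves
\[
R^ip'_*\FF\to\big(\varpi_*\underline{H^i(X;\FF)}\big)^G,
\]
which on the stalk at $\varpi(v)$ is $H^i(X/G_v;\FF)\to H^i(X;\FF)^{G_v}$. It is thus injective for $i=n$, and for $i<n$ it is an isomorphism onto a constant sheaf. Since $\Sigma/G$ is acyclic, the Leray spectral sequence gives $H^i(\mathcal X;\FF)=H^0(\Sigma/G;R^ip'_*\FF)$ for $i\le n$. Since $\Sigma$ is connected, it follows that $e$ is good.
\end{proof}

The \emph{vanishing homology} of $F$ is $H_P(F):=\ker(H_k(F)\to H_k(Y))$. We denote by $W(F)$ the quotient of $\ZZ/m\otimes H_P(F)$ by the radical of its $\ZZ/m$-valued intersection form. Equivalently, $W(F)$ is the image of the map $H_P(F)\to\Hom(H_P(F),\ZZ/m)$.

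\section{Chain maps modulo transfers}\label{sect:transfers}

For a $\ZZ G$-module $N$ we put
\[
\textstyle\Phi(N):=N^G\big/\sum_K\tr_K^G(N^K),\qquad \tr_K^G(x)=\sum_{g\in G/K}gx,
\]
where $K$ runs over the proper parabolic subgroups. By a \emph{transfer} we always mean one from such a $K$. Multiplication by $m$ on $N^G$ takes its values in the span of the transfers.

A \emph{permutation complex} is a chain complex $C$, bounded below, with a $\ZZ$-basis that is permuted by $G$ with parabolic stabilizers, and such that for every subgroup $Q$ the span $C(Q)$ of the basis elements fixed by $Q$ is a subcomplex. One should distinguish $C(Q)$ from the complex of invariants $C^Q$. The basic example is the singular complex $S(X)$, for which $S(X)(Q)=S(X^Q)$. The sum over an orbit of basis elements that is not a singleton is a transfer, and so
\[
\Phi(C)=\ZZ/m\otimes C(G).
\]

\begin{lemma}\label{lemma:contraction}
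If $H_i(C(Q'))=0$ for all $i<j$ and all $Q'\subset Q$, then $H_i(C^Q)=0$ for $i<j$.
\end{lemma}
\begin{proof}
We construct, by induction on $i<j$, a $Q$-equivariant map $h:C_i\to C_{i+1}$ which preserves every $C(Q')$ and satisfies $\p h+h\p=1$. If $\sigma$ is a basis element of degree $i$ with stabilizer $Q'$ in $Q$, then $\sigma-h\p\sigma$ is a cycle of $C(Q')$. Let $h\sigma\in C(Q')$ be a chain with this boundary, and extend to the $Q$-orbit of $\sigma$.
\end{proof}

We write $[E,C]^K_j$ for the group of $K$-equivariant chain maps $E\to C$ of degree $j$ modulo $K$-equivariant homotopy, and $\overline{[E,C]}_j$ for the quotient of $[E,C]^G_j$ by the span of the transfers of the groups $[E,C]_j^K$.

\begin{proposition}\label{prop:localization}
Let $c\in\{1,2\}$ and put $\nu(Q):=c\dim V^Q$. Let $E$ and $C$ be permutation complexes, with $E$ finitely generated and $E_0=E(G)=\ZZ$. Suppose that for every subgroup $Q$ the complex $E(Q)$ is concentrated in degrees $0,\dots,\nu(Q)$, and that $H_i(C(Q))=0$ for $i<j+\nu(Q)$. Then $f\mapsto\Phi(f)(1)$ defines an isomorphism
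\[
\overline{[E,C]}_j\cong H_j(\ZZ/m\otimes C(G))=\ZZ/m\otimes H_j(C(G)).
\]
\end{proposition}
\begin{proof}
After a shift we may assume that $j=0$. The map is clearly well defined.

We first note that for any subgroup $K$ and any $i\ge0$, a $K$-equivariant chain map $f:E_{\le i}\to C$ extends equivariantly to $E$. Indeed, let $\sigma$ be a basis element of degree $i+1$, with stabilizer $Q$ in $K$. Then $f(\p\sigma)$ is a cycle of $C^Q$ of degree $i<\nu(Q)$, so it bounds in $C^Q$ by Lemma \ref{lemma:contraction}. This extends $f$ to $E_{\le i+1}$, and we continue. In particular every $0$-cycle of $C(G)$ is of the form $f(1)$, which proves surjectivity.

Next we show that a $G$-equivariant chain map $f$ with $f(1)=0$ is a sum of transfers of chain maps. Suppose that $f$ vanishes in degrees $<i$, where $i\ge1$. Let $\sigma$ be a basis element of degree $i$. Then $G_\sigma$ is a proper parabolic subgroup and $f(\sigma)$ is a $G_\sigma$-invariant cycle. By the previous paragraph there is a $G_\sigma$-equivariant chain map $f_\sigma:E\to C$ which takes $\sigma$ to $f(\sigma)$ and kills all other basis elements of degree $\le i$. Subtract from $f$ the transfers of the $f_\sigma$, with $\sigma$ running over representatives of the $G$-orbits. The result vanishes in degrees $\le i$, and we conclude by induction.

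Finally let $f$ be in the kernel. Put $C':=C/C(G)$. If $V^Q=0$, then $C'(Q)=0$. Otherwise $\nu(Q)\ge1$, and $C'(Q)=C(Q)/C(G)$ has no homology in degrees $\le0$. Lemma \ref{lemma:contraction} shows that $(C')^G=C^G/C(G)$ has no homology in degree $0$. So $f(1)$ is homologous in $C^G$ to a cycle of $C(G)$, and by assumption we may take this cycle to be $m\alpha$ for some cycle $\alpha$ of $C(G)$. After changing $f$ by a homotopy we have $f(1)=m\alpha$. Choose $f'$ with $f'(1)=\alpha$. Then both $mf'$ and $f-mf'$ are sums of transfers.
\end{proof}

Let $D$ be the cellular chain complex of the cone over $\Sigma'$ relative to $\Sigma'$. By Lemma \ref{lemma:milnor}(i) it is a permutation complex with $D_0=D(G)=\ZZ$, and $D(Q)$ lives in degrees $\le\dim V^Q$ and has homology only in degree $\dim V^Q$. The boundary map identifies $H_r(D)\subset D_r$ with $M$.

\begin{lemma}\label{lemma:restriction}
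For every permutation complex $C$ and every parabolic subgroup $K$, restriction to $M$ gives an isomorphism $[D,C]_j^K\cong H_{j+r}(\Hom_K(M,C))$.
\end{lemma}
\begin{proof}
Each $C_i$ is a direct sum of $K$-modules $N=\ZZ[K/K']$ with $K'$ parabolic. It is enough to show that for such $N$ the sequence
\[
0\to\Hom_K(D_0,N)\to\dots\to\Hom_K(D_r,N)\to\Hom_K(M,N)\to0
\]
is exact. Now $\Hom_K(D,N)=\Hom_{K'}(D,\ZZ)$ computes the reduced cohomology of $\Sigma/K'$, shifted by one. By Lemma \ref{lemma:milnor}(ii) its only cohomology is $\Hom(\tilde H_{r-1}(\Sigma/K'),\ZZ)$, in degree $r$. The map $M_{K'}\to\tilde H_{r-1}(\Sigma/K')$ is onto and is a rational isomorphism, so this group is $\Hom_{K'}(M,\ZZ)$.
\end{proof}

We recall the Seifert form of $q$. In a small sphere around $0\in V$, let $\Sigma^+$ and $\Sigma^-$ be the sets where $q$ is real and positive, resp.\ real and negative. Milnor's fibration theorem, with its vector fields averaged over $G$, identifies $\Sigma^+$ with $\Sigma$ up to $G$-homotopy. Transport over the upper half circle does the same for $\Sigma^-$. Let $\Gamma^\pm\subset V$ be the cone over $\Sigma^\pm$ with vertex $0$. We obtain equivariant chain maps $c^\pm:D\to S(\Gamma^\pm,\Sigma^\pm)$ which take $1$ to the origin. The two cones meet only at the origin, so the intersection number
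\[
\ell(x,y):=c^+(x)\cdot c^-(y)\qquad(x,y\in M)
\]
is defined. Up to sign it is a linking number. It is $G$-invariant, and it is unimodular by Alexander duality, because $\Sigma^-$ is a deformation retract of the complement of the closure of $\Sigma^+$ in the sphere \cite[\S6]{milnor}. Let $\Bil(M)$ be the $G$-module of integral bilinear forms on $M$.

\begin{corollary}\label{cor:seifert}
The group $\Phi(\Bil(M))$ is cyclic of order $m$ and is generated by the class of $\ell$.
\end{corollary}
\begin{proof}
Lemma \ref{lemma:restriction} gives $[D,D]^K_0\cong\End_K(M)$, compatibly with transfers. So Proposition \ref{prop:localization}, with $E=C=D$ and $c=1$, shows that $\Phi(\End(M))\cong\ZZ/m$, generated by the identity. The form $\ell$ identifies the $G$-modules $\End(M)$ and $\Bil(M)$.
\end{proof}

\section{Galois covers}\label{sect:covers}

Let $\pi:X\to Y$ be a cover of type $V$, and write $\bar H_n(X)$ for $H_n(X)$ modulo torsion. For $a,b\in\Hom_G(M,\bar H_n(X))$, the form $(x,y)\mapsto a(x)\cdot b(y)$ on $M$ is $G$-invariant. By Corollary \ref{cor:seifert} its class in $\Phi(\Bil(M))$ equals $\beta(a,b)\,\ell$ for a unique
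\[
\beta(a,b)\in\ZZ/m.
\]
This defines a bilinear form $\beta$, which depends only on the $G$-lattice $\bar H_n(X)$ with its intersection form (and on our choice of $q$).

An \emph{$M$-cycle} is a $G$-homomorphism from $M$ to the group of singular $n$-cycles of $X$. Let
\[
\Lambda(X)\subset\Hom_G(M,\bar H_n(X))
\]
be the lattice of maps induced by $M$-cycles. It has finite index, since averaging shows that it contains $|G|$ times every element. By Lemma \ref{lemma:restriction}, an $M$-cycle $a$ determines a homotopy class of equivariant chain maps $f:D\to S(X)$ of degree $k$. We define its \emph{residue} by
\[
\res(a):=\Phi(f)(1)\in H_k(F;\ZZ/m).
\]
This construction commutes with equivariant homeomorphisms, in particular with the monodromy of a family of covers. We write $S(Y,X)$ for the mapping cone of $S(X)\to S(Y)$.

\begin{theorem}\label{thm:main}
Let $\pi:X\to Y$ be a cover of type $V$, with fixed locus $F$ of dimension $k=n-r$.
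\begin{enumerate}
\item[(i)] For all $M$-cycles $a,b$ we have $\beta(a,b)=(-1)^{kr}\res(a)\cdot\res(b)$.
\end{enumerate}
If $\pi$ is ample, then also the following hold.
\begin{enumerate}
\item[(ii)] The quotient of $H_{n+1}(\Hom_G(M,S(Y,X)))$ by the transfers is naturally isomorphic to $H_{k+1}(Y,F;\ZZ/m)$. The residues of the $M$-cycles form exactly the image of $H_P(F)$ in $H_k(F;\ZZ/m)$.
\item[(iii)] The residue induces a surjection $\rho:\Lambda(X)\to W(F)$ whose kernel is the radical of $\beta|\Lambda(X)$. Thus the nondegenerate quotient of $(\Lambda(X),(-1)^{kr}\beta)$ is naturally isometric to $W(F)$.
\end{enumerate}
\end{theorem}

The first assertion of (ii) is a localization theorem, which expresses an equivariant homology group of $(Y,X)$ through the fixed locus. The theorem also applies to every other closed stratum $X^K$, by considering the cover $X\to X/K$. For level structures it has this consequence.

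\begin{corollary}\label{cor:level}
In a family of ample covers of type $V$, a monodromy transformation which acts trivially on $H_n(X;\ZZ/m)$ acts trivially on $W(F)$.
\end{corollary}
\begin{proof}
If $h$ is such a transformation and $a\in\Lambda(X)$, then $ha-a$ is divisible by $m$ in $\Hom_G(M,\bar H_n(X))$. So it lies in the radical of $\beta$, and $h\rho(a)=\rho(a)$.
\end{proof}

We now specialize to $G=\mu_d$ with $d>1$, acting on $V=\CC$, and $q=z^d$. Then $m=d$. A $\mu_d$-cover $z^d=s$ of a projective $n$-fold $Y$, where $s$ is a section of $L^{\otimes d}$ with smooth zero divisor $B$, has type $V$ and fixed locus $B$. It is ample if $B$ is. Put
\[
\textstyle t:=e^{2\pi\sqrt{-1}/d}\in\mu_d,\qquad N:=\sum_{j=0}^{d-1}t^j\in\ZZ\mu_d,\qquad A_d:=\ZZ\mu_d/(N).
\]
Let $H_P(X)$ be the kernel of $\pi_*:H_n(X)\to H_n(Y)$ modulo torsion, $H^P(X)$ its dual, and $\iota:H_P(X)\to H^P(X)$ the map given by the intersection form. We shall see that $\Lambda(X)=H_P(X)$ and that
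\begin{equation}\label{eqn:beta}
\textstyle\beta(a,b)=\sum_{j=0}^{d-1}j\,(a\cdot t^jb)\pmod d .
\end{equation}

\begin{theorem}\label{thm:cyclic}
Let $X\to Y$ be a $\mu_d$-cover as above, with $B$ ample. There are natural exact sequences
\begin{gather*}
0\to H^n(Y;\ZZ/d)\to H_P(X)_{\mu_d}\xrightarrow{\ \rho\ }W(B)\to0,\\
0\to W(B)\xrightarrow{\ \sigma\ }H^P(X)_{\mu_d}\to H^n(Y;\ZZ/d)\to0,
\end{gather*}
with $\sigma\rho=\iota_{\mu_d}$ and $\beta(a,b)=(-1)^{n-1}\rho(a)\cdot\rho(b)$.

If moreover $H_\bullet(Y)$ is torsion free, then $H_P(X)$ is a free $A_d$-module of rank $(-1)^n\chi(Y\ssm B)$, and all terms of these sequences are free $\ZZ/d$-modules.
\end{theorem}

In the situation $Z\to\PP^n\supset Z'$ of the introduction, Looijenga defines maps
\[
r_{Z'}:H_P(Z)_{\mu_d}\to\Hom(H_P(Z'),\ZZ/d),\qquad s_{Z'}:\ZZ/d\otimes H_P(Z')\to H^P(Z)_{\mu_d},
\]
which we recall in Section \ref{sect:proofs}. The question that follows his Theorem 3.3 is whether $s_{Z'}$ is injective for even $n$ and $r_{Z'}$ is injective for odd $n$.

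\begin{corollary}\label{cor:question}
Up to sign, $r_{Z'}$ is $\rho$ followed by the inclusion of $W(Z')$, and $s_{Z'}$ is the projection onto $W(Z')$ followed by $\sigma$. Hence, for every $d$: if $n$ is even, then $s_{Z'}$ is injective and $\ker r_{Z'}\cong\ZZ/d$; if $n$ is odd, then $r_{Z'}$ is injective and $\ker s_{Z'}\cong\ZZ/d$.
\end{corollary}

\begin{example}[Intermediate covers and Kond\=o's covers]
For $e\mid d$ let $Z_e$ be the $\mu_e$-cover of $\PP^n$ branched along $Z'$. Theorem \ref{thm:cyclic} applies to each map $Z_e\to Z_f$ with $f$ a proper divisor of $e$. It thus gives the statements anticipated in \cite[Rem.~3.6]{looijenga}, of which we spell out two.

For the triple cover of $\PP^1\times\PP^1$ branched along a smooth curve $B$ of bidegree $(3,3)$ \cite{kondo4}, the module $H_P(X)$ is free of rank $10$ over the Eisenstein ring. Its reduction modulo $1-t$ is an extension of $H_1(B;\FF_3)$ by $H^2(\PP^1\times\PP^1;\FF_3)$.

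For a plane quartic $B$ and the double cover $X=Z_4\to Z_2$ \cite{kondo3}, the lattice $H_P(X)$ has rank $14$ and is a $\ZZ[\sqrt{-1}]$-module. Since $\mu_4$ fixes $B$, naturality shows that $\rho$ factors through the $7$-dimensional space $H_P(X)/(1-\sqrt{-1})$. It maps this space onto $H_1(B;\FF_2)$.
\end{example}

\begin{example}[Complete intersections]\label{ex:abelian}
Let $B_1,\dots,B_r\subset Y$, with $r\le n$, be smooth ample divisors with normal crossings, and let $X$ be the fiber product of $\mu_{d_i}$-covers branched along the $B_i$. This is an ample cover with $G=\prod\mu_{d_i}$, $F=\bigcap B_i$ and $m=\gcd(d_1,\dots,d_r)$. For $q=\sum z_i^{d_i}$, the lattice $M$ is the tensor product of the augmentation ideals \cite{pham}.

This example shows that one cannot replace $\Lambda(X)$ by all of $\Hom_G(M,\bar H_n(X))$. Take two quadrics in $Y=\PP^3$ and $d_1=d_2=2$. Then $X$ is an intersection of two quadrics in $\PP^5$. Both reflections act as $-1$ on $H_3(X)$, because their quotients are quadrics. So $\Hom_G(M,H_3(X))=H_3(X)$, which is unimodular of rank $4$, and $\beta$ is its intersection form modulo $2$. But $F$ has genus one, so $\dim W(F)=2$.
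\end{example}

\begin{example}[Cameral covers]
Let $G$ be arbitrary, with basic invariants $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$. Let $L$ be very ample on a projective manifold $Y$ of dimension $n\ge r$, and let $s_i$ be a general section of $L^{\otimes d_i}$. By Bertini's theorem the equations $f_i(v)=s_i$ define a submanifold $X$ of the total space of $L\otimes V$. It is a cover of $Y$ of type $V$. It is ample, since each mirror is the zero divisor of a section of $\pi^*L$. Its fixed locus is given by $s_1=\dots=s_r=0$.

If $G$ is a Coxeter group, we take $q=\sum z_i^2$ in real orthonormal coordinates. Then $M=\ZZ$ is the sign representation and $\ell$ is the intersection number $(-1)^{r(r-1)/2}$ of $\RR^r$ with $\sqrt{-1}\,\RR^r$. So $\Lambda(X)$ consists of the classes of anti-invariant cycles, and
\[
a\cdot b\equiv(-1)^{kr+r(r-1)/2}\rho(a)\cdot\rho(b)\pmod m .
\]
For the symmetric group on $p^e$ letters, $m=\gcd\{\binom{p^e}{i}:0<i<p^e\}=p$. For instance, let $X$ be the Galois closure of the triple cover $z^3+s_2z+s_3=0$ of $\PP^3$, where $s_i$ is a general form of degree $i$. Then $F$ is a canonical curve of genus $4$, and the nondegenerate quotient modulo $3$ of the lattice of anti-invariant $3$-cycles is $H_1(F;\FF_3)$.
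\end{example}

\begin{remark}\label{rem:limits}
Theorem \ref{thm:main} says nothing when $m=1$, as happens for the symmetric group on six letters. For noncyclic $G$ we have no formula for the radical as explicit as that of Theorem \ref{thm:cyclic}.

Without ampleness we still have part (i), so that the nondegenerate quotient of $\Lambda(X)$ is that of the group of residues. For cyclic covers we shall prove the following substitute for (ii): \emph{if $H_{n-1}(X)$ has no nonzero element killed by $d$, then the group of residues is the kernel of $H_{n-1}(B;\ZZ/d)\to H_{n-1}(Y;\ZZ/d)$, whether or not $B$ is ample.}

Parts (ii) and (iii) themselves can fail without ampleness. Let $C$ be a curve of positive genus, let $X=C\times C$ with the involution that exchanges the factors, and let $B$ be the diagonal. The map $H_1(B)\to H_1(Y)\cong H_1(C)$ is multiplication by $2$. So $H_P(B)=0$, whereas every class in $H_1(B;\FF_2)$ is a residue.
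\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cyclic}}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For a complex manifold $U$ with diagonal $\Delta$, put $T(U):=S(U\times U,U\times U\ssm\Delta)$. Then $T(X)$ is a permutation complex with $T(X)(Q)=T(X^Q)$. By the Thom isomorphism, $T(X^Q)$ has no homology in degrees $<2k+2\dim V^Q$, and $H_{2k}(T(F))\cong H_0(F)$. We normalize this last isomorphism so that the cross product of two $k$-cycles goes to their intersection product. Proposition \ref{prop:localization}, with $E=D\otimes D$ and $c=2$, gives
\begin{equation}\label{eqn:diagonal}
\overline{[D\otimes D,T(X)]}_{2k}\cong\ZZ/m\otimes H_0(F).
\end{equation}
A chain map $D\otimes D\to T(X)$ of degree $2k$ induces a bilinear form
\[
M\otimes M=H_{2r}(D\otimes D)\to H_{2n}(T(X))\cong H_0(X)\to\ZZ,
\]
where we use the same normalization for $X$. This assignment commutes with transfers, because $G$ preserves the orientation of $X$. By \eqref{eqn:diagonal} it yields a homomorphism
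\[
\Theta:\ZZ/m\otimes H_0(F)\to\Phi(\Bil(M)).
\]

Let $f,g:D\to S(X)$ be the chain maps of degree $k$ that belong to $a$ and $b$. The shuffle product is equivariant, so we get an equivariant chain map
\[
f\times g:D\otimes D\to T(X),\qquad x\otimes y\mapsto(-1)^{k\deg x}f(x)\times g(y).
\]
The product of an invariant chain with a transfer is a transfer. Hence \eqref{eqn:diagonal} takes $f\times g$ to the intersection product $\gamma$ of $\res(a)$ and $\res(b)$, a class of degree $\res(a)\cdot\res(b)$. By the definition of $\beta$ we have $\Theta(\gamma)=(-1)^{kr}\beta(a,b)\,\ell$. It remains to show that $\Theta$ takes the class of every point $x_0\in F$ to $\ell$.

Identify a neighborhood of $x_0$ equivariantly with a neighborhood of the origin in $\CC^k\times V$. Let $\xi,\eta$ be chains given by small oriented real $k$-disks in $\CC^k$ which meet only at their common center $0$, with $\xi\cdot\eta=1$. Put $f_0(x):=\xi\times c^+(x)$ and $g_0(y):=\eta\times c^-(y)$. These are equivariant chain maps of degree $k$ into the chains of $\xi\times\Gamma^+$ and $\eta\times\Gamma^-$ relative to their boundaries. These two sets meet only at $x_0$, which lies on neither boundary. So $f_0\times g_0$ is a chain map $D\otimes D\to T(X)$, and \eqref{eqn:diagonal} takes it to the class of $x_0$. The form that it induces on $M$ is
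\[
(x,y)\mapsto(-1)^{kr}\,(\xi\times c^+(x))\cdot(\eta\times c^-(y))=(\xi\cdot\eta)\,\ell(x,y)=\ell(x,y).
\]

(ii) The cone $C:=S(Y,X)$ is a permutation complex with $C(Q)=S(Y,X^Q)$. By Lemma \ref{lemma:lefschetz}, Proposition \ref{prop:localization} applies with $E=D$, $c=1$ and $j=k+1$, and gives
\[
\overline{[D,C]}_{k+1}\cong H_{k+1}(Y,F;\ZZ/m)=\ZZ/m\otimes H_{k+1}(Y,F).
\]
By Lemma \ref{lemma:restriction} this is the first assertion. As $\Sigma/G$ is acyclic, $M_G$ is finite, and so $\Hom_G(M,S(Y))=0$. Again by Lemma \ref{lemma:restriction}, the projection of the cone onto the shifted complex $S(X)$ therefore induces an isomorphism $[D,C]^G_{k+1}\cong[D,S(X)]^G_k$. Under this isomorphism the residue is, up to sign, the composite
\[
[D,C]^G_{k+1}\twoheadrightarrow\ZZ/m\otimes H_{k+1}(Y,F)\xrightarrow{\ \p\ }H_k(F;\ZZ/m).
\]
Since $\p H_{k+1}(Y,F)=H_P(F)$, the second assertion follows.

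(iii) By (ii), the group of residues has $W(F)$ as its nondegenerate quotient. By (i) and (ii), the residue of an $M$-cycle $a$ maps to zero in $W(F)$ if and only if $\beta(a,b)=0$ for all $M$-cycles $b$. This is the case in particular when $a$ induces the zero map to $\bar H_n(X)$.
\end{proof}

We turn to $G=\mu_d$, at first without assuming ampleness. Here $D$ is the complex $\ZZ\mu_d\to\ZZ$, and $M$ is the augmentation ideal, which is free over $A_d$ on $u:=t-1$. An $M$-cycle is thus the same thing as a cycle $z$ with $Nz=0$. All orbits of simplices are free or trivial, so such a cycle has the form $z=(t-1)c$. Then $\p c$ is invariant, say $\p c=b+Ny$ with $b$ a chain on $B$, and
\begin{equation}\label{eqn:residue}
\res((t-1)c)=\pm[b]\in H_{n-1}(B;\ZZ/d),
\end{equation}
with a sign that depends only on $n$. Clearly $\pi_*z=0$. Conversely, choose an equivariant triangulation of $X$ which descends to $Y$, with simplicial chain complexes $C(X)$ and $C(Y)$. The map $C(X)\to C(Y)$ is onto with kernel $(t-1)C(X)$, so every class in $\ker\pi_*$ is represented by a cycle killed by $N$. Hence $\Lambda(X)=H_P(X)$.

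Put $\theta:=\sum_{j=0}^{d-1}jt^j$, so that
\begin{equation}\label{eqn:theta}
\theta(t-1)=d-N.
\end{equation}
Consider the functional $\lambda(\phi):=\phi(u,\theta u)\bmod d$ on invariant forms $\phi$ on $M$. If $\phi$ is a transfer, it extends to an invariant form on $\ZZ\mu_d$, and then $\phi(u,\theta u)=d\phi(u,1)-\phi(Nu,1)\equiv0$. So $\lambda$ is defined on $\Phi(\Bil(M))$. The chain $c^+(u)$ comes in along the ray of argument $0$ and leaves along the ray of argument $2\pi/d$, and $c^-(u)$ is obtained from it by rotation over $\pi/d$. Therefore $\ell(u,u)=1$, $\ell(u,t^{d-1}u)=-1$, and $\ell(u,t^ju)=0$ for $0<j<d-1$. So $\lambda(\ell)=1$, which proves \eqref{eqn:beta}.

\begin{proof}[Proof of the assertion in Remark \ref{rem:limits}]
If $\p c=b+Ny$, then $\pi_*b\equiv\p\pi_*c$ modulo $d$, so every residue lies in the kernel. Conversely, let $b$ be a simplicial chain on $B$ with $\pi_*b=\p w+dy$. Let $\tau:C(Y)\to C(X)$ be the chain map with $\tau\pi_*=N$. Applying $\tau$ gives $d(b-\tau y)=\p\tau w$. So $b-\tau y$ is a cycle whose class is killed by $d$, and by hypothesis $b-\tau y=\p c$ for some $c$. Since $\tau y\in NC(X)$, the cycle $(t-1)c$ has residue $\pm[b]$ by \eqref{eqn:residue}.
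\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
We first compute the cokernel of $\iota$. The trace $\pi_*\ZZ_X\to\ZZ_Y$, which sums over a fiber with multiplicities, induces the Gysin map $\pi_!$. Under Poincar\'e duality this is the map $\pi_*$ on homology. Let $\mathcal K$ be the complex of sheaves $\pi_*\ZZ_X\to\ZZ_Y$, placed in degrees $0$ and $1$. Then $\HH^n(Y;\mathcal K)$ maps onto the kernel of $\pi_!$ in degree $n$, and Lemma \ref{lemma:lefschetz} gives $\HH^{n+1}(Y;\mathcal K)=0$. The trace is multiplication by $d$ on the subsheaf $\ZZ_Y$, so $\mathcal K$ is quasi-isomorphic to $\pi_*\ZZ_X/\ZZ_Y\to(\ZZ/d)_Y$. This gives an exact sequence
\[
\HH^n(Y;\mathcal K)\to H^n(Y;\pi_*\ZZ_X/\ZZ_Y)\to H^n(Y;\ZZ/d)\to0 .
\]
Its middle term is $H^{n+1}(Y,X)$, which equals $\Hom(H_{n+1}(Y,X),\ZZ)$ because $H_n(Y,X)=0$. The map $H_{n+1}(Y,X)\to\ker\pi_*$ is onto, with kernel killed by $d$. So the middle term is $H^P(X)$. The first map factors through $H^n(X)$, and its image is $\iota H_P(X)$. As the two lattices have the same rank, we obtain an exact sequence of $\mu_d$-modules
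\[
0\to H_P(X)\xrightarrow{\ \iota\ }H^P(X)\to H^n(Y;\ZZ/d)\to0,
\]
with trivial action on the last term. Both lattices are killed by $N$, so $t-1$ is injective on them by \eqref{eqn:theta}. The snake lemma now gives the exact sequence
\begin{equation}\label{eqn:fourterm}
0\to H^n(Y;\ZZ/d)\to H_P(X)_{\mu_d}\xrightarrow{\iota_{\mu_d}}H^P(X)_{\mu_d}\to H^n(Y;\ZZ/d)\to0 .
\end{equation}

By \eqref{eqn:beta}, an element $a$ lies in the radical of $\beta$ if and only if $\iota(a)\circ\theta=d\eta$ for some $\eta\in H^P(X)$. By \eqref{eqn:theta}, and because $\theta$ is invertible on $\QQ\otimes H_P(X)$, this equation is equivalent to $\iota(a)=\eta\circ(t-1)$. So the radical of $\beta$ is the kernel of $H_P(X)\to H^P(X)_{\mu_d}$. By Theorem \ref{thm:main}(iii), $\rho$ then identifies the image of $\iota_{\mu_d}$ with $W(B)$, and \eqref{eqn:fourterm} breaks up into the two asserted sequences. The formula for $\beta$ is Theorem \ref{thm:main}(i).

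Assume now that $H_\bullet(Y)$ is torsion free. The torsion of $H_n(X)\cong H^n(X)$ is that of $H_{n-1}(X)\cong H_{n-1}(Y)$, and so is trivial. For $j<n$, the map $\pi^*$ is bijective on $H^j$ and $\pi_!\pi^*=d$. Thus for $i>n$ the map $H_i(X)\to H_i(Y)$ is injective with image $dH_i(Y)$. Consider $C':=(t-1)C(X)$. This is a finite complex of free $A_d$-modules, with one basis element for each open simplex in $Y\ssm B$, and $H_i(C')=H_{i+1}(Y,X)$. So $H_i(C')$ is zero for $i<n$, is $\ZZ/d\otimes H_{i+1}(Y)$ for $i>n$, and is an extension of $H_P(X)$ by $\ZZ/d\otimes H_{n+1}(Y)$ for $i=n$.

Each group $\ZZ/d\otimes H_{i+1}(Y)$ is a sum of copies of $A_d/(t-1)$, and this module has the free resolution $A_d\xrightarrow{t-1}A_d$. It follows that $H_P(X)$ has finite projective dimension and that its class in $K_0(A_d)$ is $(-1)^n\chi(Y\ssm B)[A_d]$. The ring $A_d$ has dimension one, and $H_P(X)$ is torsion free as an abelian group. By the Auslander--Buchsbaum formula, $H_P(X)$ is projective, and hence stably free. Over a commutative noetherian ring of dimension one, a projective module of constant positive rank is the sum of a free module and its determinant, so a stably free module is free.

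Finally, $H_P(X)_{\mu_d}$ and $H^n(Y;\ZZ/d)$ are free over the self-injective ring $\ZZ/d$. So the first sequence splits and $W(B)$ is free. The second sequence then shows that $H^P(X)_{\mu_d}$ is free as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Let $b$ be a cycle on $Z'$ which represents a class in $H_P(Z')$, and write $b=\p c$ in $Z$. By definition, $s_{Z'}(b)$ is up to sign the class of $(t-1)c$ in $H^P(Z)_{\mu_d}$. By \eqref{eqn:residue} we have $\rho((t-1)c)=\pm b$, and so $s_{Z'}(b)=\pm\sigma(b)$.

To define $r_{Z'}(a)$, one represents $a$ by a cycle in $Z\ssm Z'$. Then $Na$ is homologous in $Z\ssm Z'$ to the tube over a cycle $\gamma$ on $Z'$, and $r_{Z'}(a)$ is the linear form $b\mapsto\gamma\cdot b$. We have $\gamma\cdot b=\pm Na\cdot c=\pm a\cdot Nc$. On the other hand, \eqref{eqn:beta} and \eqref{eqn:theta} give
\[
\beta(a,(t-1)c)=a\cdot(d-N)c\equiv-a\cdot Nc\pmod d .
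\]
Hence $\gamma\cdot b\equiv\pm\rho(a)\cdot b$, with a sign that depends only on $n$. This proves the first assertion.

If $n$ is even, then $H^n(\PP^n;\ZZ/d)\cong\ZZ/d$ and the lattice $H_P(Z')$ is unimodular. If $n$ is odd, then $H^n(\PP^n;\ZZ/d)=0$ and $H_P(Z')$ has a cyclic discriminant group of order $d$, so that its radical modulo $d$ is $\ZZ/d$. The remaining assertions now follow from Theorem \ref{thm:cyclic}.
\end{proof}

\end{document}
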